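\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\e{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\Om{\Omega}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ocal{\mathcal{O}}
\newcommand\Nm{\mathcal{N}}
\newcommand\prm{\mathfrak{p}}
\newcommand\SL{\mathrm{SL}}
\newcommand\pl{\mathrm{Pl}}
\newcommand\ct{\mathrm{N}^r}
\newcommand\Eis{\mathrm{Eis}^r}
\newcommand\B{\mathrm{B}}
\newcommand\nv{\tilde V}
\newcommand\one{\mathbf{1}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vol{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[The density theorem for Hilbert modular groups]{A short proof of the
density theorem for automorphic forms on Hilbert modular groups}
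\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Miatello showed that the cuspidal spectrum of $\Gamma_0(I)$ over
a totally real field, weighted by Fourier coefficients, is distributed according
to the Plancherel measure in growing regions with small boundary. We derive
their theorem from the Kuznetsov sum formula in one step, by a pointwise
inequality between two smoothing kernels. Both kernels are non-negative on the
whole spectrum, exceptional eigenvalues included. The argument needs a weaker
condition on the boundary, and gives an error term for sets without product
structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Throughout, $F$ is a totally real number field of degree $d$ and discriminant
$D_F$, and $I$ is a non-zero ideal in its ring of integers. We consider the
cuspidal representations $\varpi$ of $G=\SL_2(\RR)^d$ for the group
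$\Gamma_0(I)$, with a fixed character and a fixed central character. Each
$\varpi$ has a vector $\lambda_\varpi\in\RR^d$ of Casimir eigenvalues and
Fourier coefficients $c^r(\varpi)$. For an order $r\neq0$ put
\[ \ct(\Om)=\sum_{\varpi,\ \lambda_\varpi\in\Om}|c^r(\varpi)|^2,
\qquad c_F=\frac{2\sqrt{|D_F|}}{(2\pi)^d}. \]

Our aim is a short proof of the main theorem of Bruggeman and Miatello in
\cite{BM10}. It compares $\ct$ with the Plancherel measure $\pl$:
\begin{equation}\label{as}
\ct(B_E\times C_t)=c_F\,\pl(B_E\times C_t)+o\bigl(\pl(C_t)\bigr)
\qquad(t\to\infty).
\end{equation}
Here $B_E$ is a fixed box at a set $E$ of real places, and $t\mapsto C_t$ is a
growing family of sets with small boundary at the other places. The precise
statement is Theorem~\ref{thm-BM}.

We obtain \eqref{as} from an estimate for a single measurable set $\Om$
(Theorem~\ref{thm-gen}):
\begin{equation}\label{est-set}
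\ct(\Om)=c_F\,\pl(\Om)+O\biggl(V(\partial_\e\Om)
+\frac{V(\Om)}{(\e\log V(\Om))^2}\biggr).
\end{equation}
In it $V$ is a reference measure that dominates $\pl$, the set $\partial_\e\Om$
is the $\e$-neighborhood of the boundary, and $\e\leq1$ is subject only to
$\e\log V(\Om)$ being large. This goes beyond \cite{BM10} in three respects.
\begin{enumerate}
\item[(i)] \emph{General sets.} The set $\Om$ need not be a product, and it may
enter the region of small or exceptional eigenvalues at every place.
\item[(ii)] \emph{Endpoints.} The sides of $B_E$ may end at discrete series
eigenvalues.
\item[(iii)] \emph{Shrinking boxes.} A cube of spectral parameters with side
$s\leq1$ and corner $(ia_1,\ldots,ia_d)$, $a_j\geq1$, obeys the asymptotic
formula as soon as $s\sum_j\log a_j\to\infty$. In \cite{BM10} this is shown for
$s\gg(\sum_j\log a_j)^{-\alpha}$ with $\alpha<\frac12$.
\end{enumerate}

Special cases of \eqref{as} go back to \cite{BMP}. The formula has been extended
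so as to include Hecke eigenvalues in \cite{BM13} and \cite{MV}. Both papers
build on \cite{BM10}, and we know of no independent proof. Related counting
results for other families are in \cite{Pa}, \cite{Bu} and \cite{BrMi}. For
particular sets one can do much better than \eqref{est-set}; see \cite{Li} for
long intervals and $F=\QQ$.
\smallskip

We use the same arithmetic input as \cite{BM10}: the sum formula of \cite{BM09},
a bound of Weil type for Kloosterman sums, and a bound for Fourier coefficients
of Eisenstein series. These are stated in \S\ref{sect-sf}. No lemma of
\cite{BM10} is used, but we keep its basic plan of applying the sum formula to a
test function with a peak at a point $q$ and then integrating over~$q$.

In \cite{BM10} the test function is a Gaussian in the spectral parameter $\nu$,
where $\lambda=\frac14-\nu^2$. On the exceptional spectrum it changes sign, and
for small $q$ it is large there. So it is used only at the places outside $E$,
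and the places in $E$ require a second stage with two more approximations. The
first stage rests on a separate upper bound for ``blunt'' sets, a division of
the error into inner, boundary and outer parts, and an estimate for the growth
of shells around the set.

Two observations make these steps unnecessary. The first is to smooth in
$\sqrt\lambda$ at the places where exceptional eigenvalues can occur. In this
variable they are real, like the principal series. An even entire function of
$\sqrt\lambda$ is still an even entire function of $\nu$, so one non-negative
kernel serves for all $q$ and all places. The second is that the error made in
smoothing by this kernel is bounded \emph{pointwise} by a small function
smoothed by a slightly wider kernel (Lemma~\ref{lem-comp}). The sum formula then
estimates the error along with the main term. The Kloosterman term also becomes
easier: it is bounded by one fixed convergent series.

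These devices have precedents. Smoothing in $\sqrt\lambda$ by functions of
exponential type is the basis of the wave equation method \cite{Ho}, and a type
of logarithmic size occurs in \cite{Be}. Our kernels are the Jackson kernels of
approximation theory. The idea of bounding a smoothing error by a second
convolution is taken from Colzani, Gigante and Travaglini \cite{CGT}, who use it
to construct majorants of Beurling--Selberg type for arbitrary sets.
Lemma~\ref{lem-comp} is an elementary variant of their construction.

\section{Preliminaries and statement of results}

\subsection{Automorphic representations}\label{sect-repr}
Let $\Ocal$ be the ring of integers of $F$ and $\Ocal'$ the inverse different.
The index $j$ runs over the real places. We fix $r\in\Ocal'\smallsetminus\{0\}$,
a character $\chi$ of $(\Ocal/I)^*$, and $\xi\in\{0,1\}^d$ with
$\chi(-1)=\prod_j(-1)^{\xi_j}$. Evaluation at the lower right entry makes $\chi$
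a character of $\Gamma_0(I)$, and $\xi$ determines a character of the center of
$G$. We let $\varpi$ run through a maximal orthogonal system of irreducible
subspaces of $L^{2,\mathrm{cusp}}_\xi(\Gamma_0(I)\backslash G,\chi)$, and
normalize $c^r(\varpi)$ as in \cite[\S2.3.4]{BM09}.

Write $\lambda_{\varpi,j}=\frac14-\nu_{\varpi,j}^2$. The spectral parameter
$\nu_{\varpi,j}$ lies in $i[0,\infty)$, or in the set
\[ X_j^-=\tfrac{\xi_j+1}2+\ZZ_{\geq0} \]
of discrete series parameters, or it is exceptional. In the last case $\xi_j=0$
and $0<\nu_{\varpi,j}\leq\frac19$; see \cite{KS}. The measures to be compared
are
\[ \ct(f)=\sum_\varpi|c^r(\varpi)|^2f(\nu_\varpi) \]
and $\pl=\bigotimes_j\pl_j$, where
\[ \pl_j(f)=2\int_0^\infty f(iy)\,y\,(\tanh\pi y)^{1-2\xi_j}\,dy
+2\sum_{\nu\in X_j^-}\nu f(\nu). \]
We keep the same symbol for a set, function or measure in all coordinates.
Unless stated otherwise, implied constants depend only on $F$, $I$ and~$r$.

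\subsection{A real coordinate}
Let $X_j^+$ be a copy of $[0,\infty)$, disjoint from $X_j^-$, and put
$X_j=X_j^+\sqcup X_j^-$ and $X=\prod_jX_j$. A discrete series parameter $\nu$
corresponds to the point $x=\nu$ of $X_j^-$. Every other parameter corresponds
to
\begin{equation}\label{x-def}
x=\sqrt{\theta_j-\nu^2}\in X_j^+,\qquad \theta_j=\tfrac14(1-\xi_j).
\end{equation}
Thus $x=\sqrt\lambda$ if $\xi_j=0$, and $x=|\nu|$ if $\xi_j=1$. We regard $\ct$
and $\pl$ as non-negative measures on~$X$.

\subsubsection{Reference measure}
Give $X_j^+$ the Lebesgue measure and $X_j^-$ the counting measure, and let $dx$
be the product measure on $X$. Put
\[ p(x)=\prod_j(1+x_j),\qquad V(f)=\int_Xf(x)\,p(x)\,dx. \]
For $\nu=iy$ we have $y\,dy=x\,dx$, so the density of $\pl_j$ is at most
$2(1+x)$. Hence
\begin{equation}\label{PlV}
\pl\leq2^d\,V.
\end{equation}

\subsubsection{Oscillation}
Two points of $X_j^+$ have their usual distance. Any other two distinct points
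of $X_j$ have distance $\infty$. On $X$ we let $\dist$ be the maximum of the
distances in the coordinates. For a bounded function $f$ on $X$ put
\[ \omega_\e f(q)=\sup\bigl\{|f(x)-f(x')|\;:\;
\dist(x,q)<\e,\ \dist(x',q)<\e\bigr\}. \]
This function is lower semicontinuous, hence measurable. For the characteristic
function $f=\one_\Om$ it is the characteristic function of the set
$\partial_\e\Om$ of points whose open $\e$-ball meets both $\Om$ and its
complement.

We use the same notations on $X_R=\prod_{j\in R}X_j$, for any set $R$ of places.
An empty product is a point of mass one.

\subsection{Main results}
\subsubsection{General functions}
\begin{thm}\label{thm-gen}
Let $f:X\to\CC$ be measurable with $|f|\leq1$. Let $0<\e\leq1$ and $T>1$ satisfy
\[ V(|f|)\leq T,\qquad \e\log T\geq84\,d\,2^d,\qquad V(\omega_\e f)<\infty. \]
Then $\ct(f)$ converges absolutely, and
\[ \ct(f)=c_F\,\pl(f)+O\biggl(V(\omega_\e f)+\frac T{(\e\log T)^2}\biggr). \]
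\end{thm}
With $f=\one_\Om$ and $T=V(\Om)$ this is \eqref{est-set}.

\subsubsection{Families of sets}
We recall the quantities in the hypotheses of \cite{BM10}. Let $E\sqcup Q$ be a
partition of the real places with $Q\neq\emptyset$. By a \emph{block} we mean a
measurable set $C^+\times C^-\subset X_Q$ such that, in the coordinate $\nu$,
\[ C^+\subset\bigl(i[1,\infty)\bigr)^{Q_+},\qquad
C^-\subset\prod_{j\in Q_-}X_j^- \]
for some partition $Q=Q_+\sqcup Q_-$. For $0<\e\leq\frac14$ let $C^+[2\e]$ be
the set of centers of the closed cubes of side $2\e$ in $(i\RR)^{Q_+}$ that meet
both $C^+$ and its complement. It is empty if $Q_+=\emptyset$. All cubes have
edges parallel to the axes. For $b\in\RR$ let $\nv_b$ be the product measure
whose factors are $\max(1,y)^b\,dy$ on $\{iy:y\geq0\}$ and have mass $\nu^b$ at
$\nu\in X_j^-$.

Call $C\subset X_Q$ \emph{admissible} if its coordinates are bounded, if
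$\nv_1(C)>0$, and if it is given as a countable disjoint union of blocks
$C_n^+\times C_n^-$. The partition of $Q$ may vary with $n$. With fixed
$\rho\in(0,1)$ and $A>0$ put
\[ m(C)=\frac{\sum_n\nv_\rho(C_n^+)\,\nv_{-A}(C_n^-)}{\nv_1(C)},\qquad
\beta_\e(C)=\frac{\sum_n\nv_1(C_n^+[2\e])\,\nv_1(C_n^-)}{\nv_1(C)}. \]

\begin{thm}\label{thm-BM}
Let $t\mapsto C_t$ be a family of admissible sets. Suppose that there are
positive numbers $\e_t\to0$ such that, as $t\to\infty$,
\begin{equation}\label{hyp}
m(C_t)\to0,\qquad \beta_{\e_t}(C_t)\to0,\qquad \e_t\,|\log m(C_t)|\to\infty.
\end{equation}
Let $g:X_E\to\CC$ be continuous almost everywhere, with $p^ag$ bounded for some
$a>2$. Then
\begin{equation}\label{asf}
\ct(g\otimes\one_{C_t})=c_F\,\pl(g)\,\pl(C_t)+o\bigl(\pl(C_t)\bigr)
\qquad(t\to\infty).
\end{equation}
In particular, \eqref{as} holds for every product $B_E$ of bounded intervals in
the coordinates $\lambda_j$, $j\in E$.
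\end{thm}

\subsubsection{Remark}
In \cite{BM10} the first two conditions in \eqref{hyp} are imposed for a
specific $\e_t$ of size
\[ \e_t\asymp\biggl(\frac{\log|\log m(C_t)|}{|\log m(C_t)|}\biggr)^{1/2}, \]
which satisfies the third. (If $Q_+=\emptyset$ for all blocks, then
$\beta_\e=0$, and we may use this $\e_t$ as well.) So Theorem~\ref{thm-BM}
contains the main result, Theorem~5.3, of that paper.

It also contains the results of the first stage, Theorem~4.6 and
Proposition~4.7 in the arXiv version. For these, let $g$ be a product of local
test functions as in \S\ref{sect-tf}. Extend each factor by zero to the part of
$X_j^+$ outside its strip, where $\ct$ and $\pl$ have no mass. If
$\pl(g)\neq0$, the error in \eqref{asf} amounts to a factor $1+o(1)$. If
$\pl(g)=0$, those results are to be read in the form \eqref{asf}.

\subsubsection{Convex sets}
The floating boxes, floating spheres and slanted strips of \cite{BM10} can be
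treated together.
\begin{prop}\label{prop-convex}
Let $\Om\subset(i[1,\infty))^d$ be compact and convex in the coordinate $\nu$,
and suppose that it contains a cube of side $s\leq1$. If $R=s\log\pl(\Om)$ is
sufficiently large in terms of $d$, then
\[ \ct(\Om)=c_F\,\pl(\Om)\bigl(1+O(R^{-2/3})\bigr). \]
\end{prop}
The cube $\prod_ji[a_j,a_j+s]$ has Plancherel measure $\asymp s^d\prod_ja_j$.
This gives statement~(iii) in the introduction.

\section{Sum formula}
In \S\ref{sect-sf} we collect the results that are quoted without proof. In
\S\ref{sect-appl} we apply them to two kernels on~$X$.

\subsection{Statement of the sum formula}\label{sect-sf}
We write $\Nm$ for the absolute value of the norm, and $c_j$ for the image of
$c\in F$ at the place~$j$.

\begin{thm}[{\cite[Theorem 3.21]{BM09}}]\label{thm-sf}
Every test function $\ph=\bigotimes_j\ph_j$ satisfies
\[ \ct(\ph)+\Eis(\ph)=c_F\,\pl(\ph)+\sum_{c\in I\smallsetminus\{0\}}
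\frac{S_\chi(r,r;c)}{\Nm c}\prod_j\B_j\ph_j\Bigl(\frac{4\pi|r_j|}{c_j}\Bigr), \]
with absolute convergence in all four terms.
\end{thm}

\subsubsection{Test functions}\label{sect-tf}
Let $\frac14<\tau<\frac12$ and $a>2$. Each local factor $\ph_j$ is a function on
the union of $X_j^-$ and the strip $|\re\nu|\leq\tau$. It has to be even and
holomorphic on the strip, and $(1+|\nu|)^a\ph_j(\nu)$ has to be bounded on the
whole domain. The values on $X_j^-$ need not be related to those on the strip.

\subsubsection{Bessel transformation}
For real $u\neq0$, the value $\B_j\ph_j(u)$ is equal to
\[ -i\int_{\re\nu=0}\ph_j(\nu)\,
\frac{\nu J_{2\nu}(|u|)}{\cos\pi(\nu-\xi_j/2)}\,d\nu
+\sum_{\nu\in X_j^-}(-1)^{\nu+(1-\xi_j)/2}\,2\nu\,\ph_j(\nu)J_{2\nu}(|u|) \]
times a factor of absolute value one, which depends only on $\xi_j$ and the sign
of~$r_ju$.

\subsubsection{Kloosterman sums}
The sum $S_\chi(r,r;c)$ is that of
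$\chi(\alpha)e^{2\pi i\operatorname{Tr}(r(\alpha+\bar\alpha)/c)}$ over the
invertible classes $\alpha$ modulo $c$, where $\alpha\bar\alpha\equiv1$. By
\cite[\S2.4]{BM09} we have, for each $\delta>0$,
\begin{equation}\label{Weil}
S_\chi(r,r;c)\ll_\delta(\Nm c)^{1/2+\delta}
\prod_{\prm\mid I}(\Nm\prm)^{v_\prm(c)/2}.
\end{equation}

\subsubsection{Continuous spectrum}
The term $\Eis(\ph)$ is a finite sum, over cusps, of positive multiples of
expressions
\[ \sum_{\mu\in\Lambda}\int_{-\infty}^\infty|D(y)|^2\ph(iy)\,dv,
\qquad y=\mu+(v,\ldots,v). \]
Here $\Lambda$ is a lattice, possibly shifted, in the hyperplane
$\sum_j\mu_j=0$, and $D(y)$ is a normalized Fourier coefficient of an Eisenstein
series. It satisfies $D(y)\ll\log^7(2+\sum_j|y_j|)$; see
\cite[Proposition~5.2]{BMP} and \cite[\S4.2]{BM09}. A unit cube meets only
$O(1)$ of the lines $\mu+\RR(1,\ldots,1)$. Therefore
$\Eis(\ph)=\int_{\RR^d}\ph(iy)\,d\mathcal E(y)$ for a non-negative measure
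$\mathcal E$ with
\begin{equation}\label{Eis-cube}
\mathcal E\bigl(w+[0,1]^d\bigr)\ll\prod_j(1+|w_j|)^{1/2}\qquad(w\in\ZZ^d).
\end{equation}

\subsection{Application of the sum formula}\label{sect-appl}
For $L\geq1$ put
\[ k_4(z)=\frac{3L}{2\pi}\Bigl(\frac{\sin Lz}{Lz}\Bigr)^4,\qquad
k_6(z)=\frac{20L}{11\pi}\Bigl(\frac{\sin Lz}{Lz}\Bigr)^6. \]
These even entire functions are non-negative on $\RR$, with integral $1$. For
$\ell\in\{4,6\}$ and $x,q\in X$ define
$K_\ell(x,q)=\prod_jK_{\ell,j}(x_j,q_j)$ by
\[ K_{\ell,j}(x_j,q_j)=\begin{cases}
k_\ell(x_j-q_j)+k_\ell(x_j+q_j)&\text{if }x_j,q_j\in X_j^+,\\
1&\text{if }x_j=q_j\in X_j^-,\\
0&\text{otherwise}.\end{cases} \]
Then
\begin{equation}\label{mass}
K_\ell\geq0,\qquad\int_XK_\ell(x,q)\,dq=1\quad\text{for all }x\in X.
\end{equation}

\begin{prop}\label{prop-q}
Uniformly for $\ell\in\{4,6\}$, $L\geq1$ and $q\in X$:
\begin{align}
\ct\bigl(K_\ell(\cdot,q)\bigr)&=c_F\,\pl\bigl(K_\ell(\cdot,q)\bigr)
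+O\bigl(e^{7dL}p(q)^{1/2}\bigr),\label{N-q}\\
\pl\bigl(K_\ell(\cdot,q)\bigr)&\ll p(q).\label{Pl-q}
\end{align}
\end{prop}
The proof takes up the rest of this section.

\subsubsection{The kernel as a test function}
We take $\tau=\frac38$ and $a=4$. If $q_j\in X_j^-$, let $\ph_j$ be $1$ at $q_j$
and $0$ elsewhere.

If $q_j\in X_j^+$, then $k_\ell(x-q_j)+k_\ell(x+q_j)$ is an even entire function
of $x$. So it is an entire function of $x^2=\theta_j-\nu^2$, and hence an even
entire function of $\nu$. Let $\ph_j$ be this function on the strip and $0$ on
$X_j^-$. Let $\nu=\sigma+iy$ with $|\sigma|\leq\frac38$. Since
$(x+i\nu)(x-i\nu)=\theta_j\in[0,\frac14]$, we can choose the sign of $x$ such
that $|x+i\nu|\leq\frac12$. Then $|x-y|\leq1$. From
$z^{-1}\sin z\ll e^{|\im z|}(1+|z|)^{-1}$ and $Le^{6L}\leq e^{7L}$ we get
\begin{equation}\label{strip}
\ph_j(\sigma+iy)\ll e^{7L}\bigl(1+\bigl||y|-q_j\bigr|\bigr)^{-4}.
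\end{equation}
As $1+|y|\leq(1+q_j)\bigl(1+\bigl||y|-q_j\bigr|\bigr)$, this implies
\begin{equation}\label{moment}
\sum_{w\in\ZZ}(1+|w|)^{1/2}\max_{w\leq y\leq w+1}|\ph_j(\sigma+iy)|
\ll e^{7L}(1+q_j)^{1/2}.
\end{equation}

Thus $\ph=\bigotimes_j\ph_j$ is a test function. It coincides with
$K_\ell(\cdot,q)$ on all the spectral parameters listed in \S\ref{sect-repr}. To
prove \eqref{N-q} we have to bound the Kloosterman and Eisenstein terms in
Theorem~\ref{thm-sf}.

\subsubsection{Bessel transforms}
We claim that at every place
\begin{equation}\label{B-est}
\B_j\ph_j(u)\ll e^{7L}(1+q_j)^{1/2}\min\bigl(|u|^{1/2},|u|^{3/4}\bigr).
\end{equation}
We may assume $u>0$. Let first $q_j\in X_j^+$. Poisson's integral
\cite[\S3.3]{Wa} reads
\[ J_{2\nu}(u)=\frac{(u/2)^{2\nu}}{\sqrt\pi\,\Gamma(2\nu+\frac12)}
\int_0^\pi\cos(u\cos v)\,(\sin v)^{4\nu}\,dv. \]
For $\nu=\sigma+iy$ with $0\leq\sigma\leq\frac38$ the integral has absolute
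value at most $\pi$. In this range Stirling's formula gives
$|\Gamma(2\nu+\frac12)|\asymp(1+|y|)^{2\sigma}e^{-\pi|y|}$, and
$\nu/\cos\pi(\nu-\xi_j/2)$ is holomorphic and $O\bigl((1+|y|)e^{-\pi|y|}\bigr)$.
So for all $u>0$
\[ \frac{\nu J_{2\nu}(u)}{\cos\pi(\nu-\xi_j/2)}
\ll u^{2\sigma}(1+|y|)^{1-2\sigma}. \]
By \eqref{strip} we may move the line of integration in $\B_j\ph_j$ to
$\sigma=\frac14$ or to $\sigma=\frac38$. On both lines $1-2\sigma\leq\frac12$,
and \eqref{moment} gives \eqref{B-est}.

If $q_j\in X_j^-$, then $n=2q_j$ is a positive integer and
$|\B_j\ph_j(u)|=n|J_n(u)|$. Bessel functions of integral order are bounded by
$1$ on $\RR$, and $2nJ_n(u)=u\bigl(J_{n-1}(u)+J_{n+1}(u)\bigr)$; see
\cite[\S\S2.12, 2.2]{Wa}. Hence
\[ n|J_n(u)|\leq\min(n,u)\leq n^{1/2}\min(u^{1/2},u^{3/4}). \]

\subsubsection{Kloosterman term}
We have $\min(u^{1/2},u^{3/4})=u^{5/8}e^{-|\log u|/8}$. So by \eqref{B-est} the
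Kloosterman term is $O\bigl(e^{7dL}p(q)^{1/2}Z\bigr)$, where
\[ Z=\sum_{c\in I\smallsetminus\{0\}}\frac{|S_\chi(r,r;c)|}{(\Nm c)^{13/8}}
\exp\Bigl(-\frac18\sum_j\bigl|\log|c_j|\bigr|\Bigr). \]
This series does not involve $q$ or $L$, so we need only its convergence. When
$c$ runs through the generators of a principal ideal, the vector $(\log|c_j|)_j$
runs twice through a translate of the logarithmic image of $\Ocal^*$. That image
is a discrete subgroup of $\RR^d$. Hence the exponential factors add up to
$O(1)$, uniformly in the ideal. Now \eqref{Weil} with $\delta=\frac1{16}$,
summed over all non-zero ideals, gives
\[ Z\ll\prod_{\prm\nmid I}\bigl(1-(\Nm\prm)^{-17/16}\bigr)^{-1}
\prod_{\prm\mid I}\bigl(1-(\Nm\prm)^{-9/16}\bigr)^{-1}<\infty. \]

\subsubsection{Eisenstein term}
If $q_j\in X_j^-$ for some $j$, then $\Eis(\ph)=0$. Otherwise we cover $\RR^d$
by unit cubes and obtain $\Eis(\ph)\ll e^{7dL}p(q)^{1/2}$ from \eqref{Eis-cube}
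and \eqref{moment}. This proves \eqref{N-q}.

\subsubsection{Delta term}
By \eqref{PlV} it suffices to estimate $V(K_\ell(\cdot,q))$. A place with
$q_j\in X_j^-$ contributes the factor $1+q_j$. Since $L\geq1$, a place with
$q_j\in X_j^+$ contributes
\[ \int_{-\infty}^\infty k_\ell(x-q_j)(1+|x|)\,dx
\leq1+q_j+\int_{-\infty}^\infty|x|\,k_\ell(x)\,dx\ll1+q_j. \]
This gives \eqref{Pl-q}, and Proposition~\ref{prop-q} is proved.\qed

\section{Asymptotic formula}
For a bounded measurable function $h$ on $X$ we write
\[ K_\ell h(x)=\int_XK_\ell(x,q)\,h(q)\,dq. \]

\subsection{Pointwise comparison}
\begin{lem}\label{lem-comp}
Let $\e>0$, and suppose that $\eta=2^d(L\e)^{-2}\leq\frac12$. For every bounded
measurable $f:X\to\CC$ we have, at all points of $X$,
\[ |f-K_6f|\leq2^{d+2}\,K_4\bigl(\omega_\e f+\eta|f|\bigr). \]
\end{lem}
\begin{proof}
For real $z$ we have $k_6(z)\leq2\min\bigl(1,(Lz)^{-2}\bigr)k_4(z)$. Hence
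$K_6\leq2^dK_4$ everywhere. Moreover,
\[ K_6(x,q)\leq\eta\,K_4(x,q)\qquad\text{if }\dist(x,q)\geq\e. \]
Indeed, if the distance is infinite, both sides vanish. If it is finite, there
is a place with $x_j,q_j\in X_j^+$ and $x_j+q_j\geq|x_j-q_j|\geq\e$.

By \eqref{mass}, $|f(x)-K_6f(x)|\leq\int_XK_6(x,q)|f(x)-f(q)|\,dq$. We bound
$|f(x)-f(q)|$ by $\omega_\e f(q)$ if $\dist(x,q)<\e$, and by $|f(x)|+|f(q)|$
otherwise. This gives
\[ |f-K_6f|\leq2^dK_4(\omega_\e f)+\eta|f|+\eta K_4|f|. \]
In the middle term insert $|f|\leq|f-K_6f|+2^dK_4|f|$. Since $\eta\leq\frac12$,
the term $\eta|f-K_6f|$ can be absorbed in the left hand side, and the lemma
follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gen}}
\subsubsection{Choice of the parameter $L$}
We take $L=(\log T)/(84d)$, so that $e^{7dL}=T^{1/12}$. By hypothesis
$L\geq L\e\geq2^d$. Hence $L\geq1$ and $\eta\leq\frac12$. Also
\begin{equation}\label{eta}
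T^{-1/12}\ll(\log T)^{-2}\leq(\e\log T)^{-2}\asymp\eta.
\end{equation}
Considering the cases $p\geq T^{1/3}$ and $p<T^{1/3}$ separately, we see that
\begin{equation}\label{split}
T^{1/12}p^{1/2}\leq T^{-1/12}p+T^{11/12}p^{-2}.
\end{equation}

\subsubsection{Integration}
Let $h$ be measurable with $|h|\leq3$ and $V(|h|)<\infty$. We integrate
Proposition~\ref{prop-q} over $q$, first against $|h|$. As $K_\ell\geq0$,
Tonelli's theorem shows that $K_\ell|h|$ is integrable for $\ct$ and for $\pl$,
and that
\begin{equation}\label{Pl-h}
\pl(K_\ell|h|)\ll V(|h|).
\end{equation}
We may therefore integrate \eqref{N-q} against $h$ and use Fubini's theorem.
With \eqref{split} and $\int_Xp^{-2}\,dx<\infty$ we get
\begin{equation}\label{N-h}
\ct(K_\ell h)=c_F\,\pl(K_\ell h)+O\bigl(T^{-1/12}V(|h|)+T^{11/12}\bigr).
\end{equation}

\subsubsection{Error term}
For $\ell=6$ and $h=f$, formula \eqref{N-h} gives
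\[ \ct(K_6f)=c_F\,\pl(K_6f)+O(T^{11/12}). \]
Next take $\ell=4$ and $h=\omega_\e f+\eta|f|$. The measures $\ct$ and $\pl$ are
non-negative, so Lemma~\ref{lem-comp}, \eqref{Pl-h} and \eqref{N-h} give
\begin{align*}
\ct(|f-K_6f|)+\pl(|f-K_6f|)&\ll\ct(K_4h)+\pl(K_4h)\\
&\ll V(\omega_\e f)+\eta T+T^{11/12}.
\end{align*}
Thus $\ct(f)$ converges absolutely. Adding the two estimates and using
\eqref{eta}, we obtain the theorem.\qed

\subsection{Proof of Theorem \ref{thm-BM}}
It remains to translate the hypotheses.
\begin{lem}\label{lem-transl}
Let $C$ be admissible and $0<\e\leq\frac14$.
\begin{enumerate}
\item[a)] $V(C)\asymp\nv_1(C)\asymp\pl(C)$, and
$V(\partial_{\e/2}C)\ll\beta_\e(C)\,V(C)$.
\item[b)] If $\beta_\e(C)<1$, then $\nv_1(C)\geq\e^d\,m(C)^{-1/(A+1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
a) For $\nu=iy$ with $y\geq\frac12$, the coordinate $x$ in \eqref{x-def}
satisfies $dx/dy=y/x\in[2^{-1/2},1]$. So $V$, $\nv_1$ and $\pl$ are comparable
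on the part of $X_Q$ where each $\nu_j$ lies in $i[\frac12,\infty)\cup X_j^-$.
This part contains $C$ and all sets $C_n^+[2\e]\times C_n^-$.

Let $q\in\partial_{\e/2}C$. The ball of radius $\e/2$ about $q$ meets some block
$C_n^+\times C_n^-$, and also the complement of that block. At the places in
$Q_-$ all points of the ball have the same coordinates, which therefore form a
point of $C_n^-$. At a place $j\in Q_+$ all points of the ball satisfy
$x_j>\sqrt{1+\theta_j}-\frac14$, hence $y_j\geq\frac12$. So in the variable
$y_j$ they differ from $q$ by less than $\e$. It follows that
$q\in C_n^+[2\e]\times C_n^-$. Summation over $n$ gives~a).

b) Since $\beta_\e(C)<1$, some block has a point outside
$C_n^+[2\e]\times C_n^-$. Then $C_n^-\neq\emptyset$ and $C_n^+$ contains a cube
of side $2\e$, so $\nv_0(C)\geq\e^d$. Further
$\nv_{-A}(C_n^+)\leq\nv_\rho(C_n^+)$ for all $n$, so
$\nv_{-A}(C)\leq m(C)\nv_1(C)$. By H\"older's inequality
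\[ \e^d\leq\nv_0(C)\leq\nv_{-A}(C)^{\frac1{A+1}}\,\nv_1(C)^{\frac A{A+1}}
\leq m(C)^{\frac1{A+1}}\,\nv_1(C).\qedhere \]
\end{proof}

Now let $C_t$, $\e_t$ and $g$ be as in Theorem~\ref{thm-BM}. Since $a>2$, we
have $V(p^{-a})<\infty$. After multiplying $g$ by a constant we may assume that
$|g|\leq p^{-a}$ and $V(|g|)\leq1$. We shall apply Theorem~\ref{thm-gen} with
\[ f=g\otimes\one_{C_t},\qquad T=V(C_t),\qquad \e=\e_t/2. \]
For large $t$ we have $\e_t\geq|\log m(C_t)|^{-1}$. So Lemma~\ref{lem-transl}
gives
\[ \log T\geq\frac{|\log m(C_t)|}{A+1}-d\log|\log m(C_t)|-O(1), \]
and $\e\log T\to\infty$ by \eqref{hyp}.

The function $\one_{C_t}$ is constant on the $\e$-ball about any point outside
$\partial_\e C_t$, and $p$ varies by a bounded factor on any $\e$-ball. Hence
\[ \omega_\e f\ll_a\omega_\e g\otimes\one_{C_t}
+p^{-a}\otimes\one_{\partial_\e C_t}. \]
We have $\omega_\e g\ll_ap^{-a}$, and $\omega_\e g\to0$ almost everywhere as
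$\e\to0$. So $V(\omega_\e g)\to0$ by dominated convergence. Moreover
$V(\partial_\e C_t)=o(T)$ by Lemma~\ref{lem-transl}\,a). Therefore
$V(\omega_\e f)=o(T)$. Both error terms in Theorem~\ref{thm-gen} are thus
$o(T)$, and $T\asymp\pl(C_t)$. This proves \eqref{asf}.

Finally, the characteristic function of a bounded interval in $\lambda_j$
vanishes for large $x_j$, and has at most two discontinuities on $X_j^+$. It has
none on $X_j^-$, whose points are isolated. So $g=\one_{B_E}$ is allowed,
whatever the endpoints, and \eqref{as} follows.\qed

\section{Special families}
To apply Theorem~\ref{thm-gen} to a given set one has only to estimate the
measure of a boundary layer. We do this for convex sets.

\begin{proof}[Proof of Proposition \ref{prop-convex}]
We work in the variable $y=-i\nu\in[1,\infty)^d$. Let $z$ be the center of a
cube of side $s$ in $\Om$, and put $\Om_0=\Om-z$. Let $0<\e\leq s/4$ and
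$\delta=2\e/s$. Then $[-\e,\e]^d\subset\delta\Om_0$, and convexity gives
\[ \Om[2\e]-z\subset(1+\delta)\Om_0\smallsetminus(1-\delta)\Om_0. \]
So $\Om[2\e]$ has Lebesgue measure $O(\delta\vol\Om)$.

Let $H$ be the maximum of $\prod_jy_j$ on $\Om$, attained at $w$. The density of
$\nv_1$ is at most $2^dH$ on $\Om[2\e]$. It is at least $2^{-d}H$ on the subset
$\frac12(w+\Om)$ of $\Om$, so $\nv_1(\Om)\geq4^{-d}H\vol\Om$. Hence
$\beta_\e(\Om)\ll\e/s$. By Lemma~\ref{lem-transl}\,a) we have
$V(\Om)\asymp\pl(\Om)$ and $V(\partial_{\e/2}\Om)\ll(\e/s)V(\Om)$.

Take $\e=sR^{-2/3}$. For large $R$ we have $\e\leq s/4$ and
$\e\log V(\Om)\asymp R^{1/3}$. So \eqref{est-set} applies with $\e/2$ in place
of $\e$, and both error terms are $O\bigl(R^{-2/3}\pl(\Om)\bigr)$.
\end{proof}

\begin{thebibliography}{BM13}

\bibitem[Be]{Be} P.\,H.~B\'erard: \emph{On the wave equation on a compact
Riemannian manifold without conjugate points;} Math. Z. 155 (1977), 249--276.

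\bibitem[BM09]{BM09} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Sum formula for
$\SL_2$ over a totally real number field;} Mem. Amer. Math. Soc. 197 (2009),
no.~919.

\bibitem[BM10]{BM10} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Density results
for automorphic forms on Hilbert modular groups II;} Trans. Amer. Math. Soc. 362
(2010), 3841--3881; arXiv:0905.3247.

\bibitem[BM13]{BM13} R.\,W.~Bruggeman, R.\,J.~Miatello: \emph{Eigenvalues of
Hecke operators on Hilbert modular groups;} Asian J. Math. 17 (2013);
arXiv:0912.1692.

\bibitem[BMP]{BMP} R.\,W.~Bruggeman, R.\,J.~Miatello, I.~Pacharoni:
\emph{Density results for automorphic forms on Hilbert modular groups;} Geom.
Funct. Anal. 13 (2003), 681--719.

\bibitem[BrMi]{BrMi} F.~Brumley, D.~Mili\'cevi\'c: \emph{Counting cusp forms by
analytic conductor;} arXiv:1805.00633.

\bibitem[Bu]{Bu} J.~Buttcane: \emph{Kuznetsov, Petersson and Weyl on
$\mathrm{GL}(3)$, I: The principal series forms;} arXiv:1703.09837.

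\bibitem[CGT]{CGT} L.~Colzani, G.~Gigante, G.~Travaglini: \emph{Trigonometric
approximation and a general form of the Erd\H{o}s Tur\'an inequality;} Trans.
Amer. Math. Soc. 363 (2011), 1101--1123; arXiv:1001.0948.

\bibitem[Ho]{Ho} L.~H\"ormander: \emph{The spectral function of an elliptic
operator;} Acta Math. 121 (1968), 193--218.

\bibitem[KS]{KS} H.\,H.~Kim, F.~Shahidi: \emph{Cuspidality of symmetric powers
with applications;} Duke Math. J. 112 (2002), 177--197.

\bibitem[Li]{Li} X.~Li: \emph{A weighted Weyl law for the modular surface;} Int.
J. Number Theory 7 (2011), 241--248.

\bibitem[MV]{MV} R.\,J.~Miatello, A.~Villanueva: \emph{Joint distribution of
eigenvalues of Hecke and Casimir operators for Hilbert Maass forms;}
arXiv:2002.05144.

\bibitem[Pa]{Pa} M.~Palm: \emph{Explicit $\mathrm{GL}(2)$ trace formulas and
uniform, mixed Weyl laws;} arXiv:1212.4282.

\bibitem[Wa]{Wa} G.\,N.~Watson: \emph{A treatise on the theory of Bessel
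functions;} 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
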